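\documentclass[leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,a4wide}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\e{\varepsilon}
\def\T{\mathcal{T}}
\def\cN{\mathcal{N}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\ }
\numberwithin{equation}{section}

\begin{document}

\title{\bf Traveling waves for the accelerated Frenkel-Kontorova model\\ with arbitrary mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study traveling waves joining two stable states of a damped harmonic chain with inertia. Forcadel, Ghorbel and Walha constructed such waves when the mass is small compared with both the inverse coupling and the inverse curvature of the potential. For double-well potentials, we prove existence for every mass and every coupling. We also find the optimal bound on the mass, in terms of the maximal curvature, under which the wave is monotone and unique. This bound does not depend on the coupling. For the sinusoidal potential, we construct waves for every mass in an explicit range of driving forces. We show that some restriction on the force is necessary: for a large mass and a nearly critical force, no traveling wave joins two consecutive wells.
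\end{abstract}

\section{Introduction}

This paper deals with the damped chain of particles
\begin{equation}\label{chain}
m\,\ddot U_i+\dot U_i=d\,(U_{i+1}+U_{i-1}-2U_i)+f(U_i),\qquad i\in\Z,
\end{equation}
where $m>0$ is the mass, $d>0$ is the coupling and $f$ is bistable on $[0,1]$. A traveling wave from $0$ to $1$ represents a moving dislocation or domain wall. Forcadel, Ghorbel and Walha \cite{FGW} proved existence and uniqueness of this wave when \eqref{chain} can be written as a monotone first order system. For \eqref{chain}, their assumption reads
\begin{equation}\label{old}
4m\,\big(2d+\sup(-f')\big)<1 .
\end{equation}
Our purpose is to determine what remains true without \eqref{old}.

For $m=0$, traveling waves are well understood \cite{Z,MP,AFM}; their velocity may vanish because of pinning by the lattice \cite{Ke}. In continuous space, the mass can be removed from the profile equation by a change of variables (see for instance \cite{GJ}). This is not possible on a lattice, where \eqref{old} is the overdamping condition of Baesens and MacKay \cite{BM}. Beyond that condition, oscillating fronts have been computed explicitly for piecewise linear forces \cite{AC,CB}, and Carpio \cite{Ca} studied their stability. Katriel \cite{Ka} used fixed point theory to construct waves for every mass on finite rings. For the infinite sinusoidal chain, the computations of \cite{BHZ,VCKX} indicate that the branch of waves does not extend beyond a maximal force. To our knowledge, neither existence for general double-well potentials and arbitrary mass, nor nonexistence for the sinusoidal chain, had been proved.

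We write $\Delta_\tau u(t)=u(t+\tau)+u(t-\tau)-2u(t)$ for functions and $\Delta x_i=x_{i+1}+x_{i-1}-2x_i$ for sequences. A {\em traveling wave} is a solution $U_i(t)=\phi(i+ct)$ of \eqref{chain} such that
\begin{equation}\label{tw}
\left\{\begin{array}{l}
mc^2\phi''+c\,\phi'=d\,\Delta_1\phi+f(\phi)\quad\mbox{on }\R,\\
\phi(-\infty)=0,\qquad \phi(+\infty)=1 .
\end{array}\right.
\end{equation}
If $c\ne0$, solutions are classical. If $c=0$, the equation only couples points at integer distance. We then speak of a {\em standing wave}, which is a sequence $x$ with $d\Delta x+f(x)=0$, $x_{-\infty}=0$ and $x_{+\infty}=1$, and we set $\phi(z)=x_{\lceil z\rceil}$.

\subsection{The Frenkel-Kontorova model}

The classical model with driving force $\sigma$ corresponds to
\begin{equation}\label{sine}
f(v)=\sigma-\sin(2\pi v+\arcsin\sigma).
\end{equation}
By symmetry, we take $0\le\sigma<1$. In the notation of \cite{FGW}, $d=1$ and $\sigma=-\sin(2\pi L)$. The stable states are the integers, and the unstable ones are $b+\Z$ with $b=\frac1\pi\arccos\sigma$. The ratio between the height of a potential barrier and the energy drop from one well to the next is
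$$q(\sigma)=\frac1\pi\Big(\frac{\sqrt{1-\sigma^2}}{\sigma}-\arccos\sigma\Big).$$
It decreases from $+\infty$ to $0$ on $(0,1)$. We define $\sigma_k$ by $q(\sigma_k)=k$, so that $\sigma_1\approx0.217$, $\sigma_2\approx0.128$, and so on.

\begin{theo}[Traveling waves for the Frenkel-Kontorova model]\label{thFK}
Let $m,d>0$ and let $f$ be given by \eqref{sine}.
\begin{itemize}
\item[(a)] If $m\le\frac1{8\pi}$, then \eqref{tw} has a non-decreasing solution. Among the solutions with $0\le\phi\le1$, the velocity is unique. If it is not zero, the profile is increasing and unique up to translation.
\item[(b)] For every $m$, problem \eqref{tw} has a solution if
$$\sigma\le\frac{2}{\pi(3+2\pi m)}\qquad\mbox{or}\qquad\sigma\in\{\sigma_1,\sigma_2,\dots\}.$$
For every other $\sigma\le\sigma_1$, either \eqref{tw} has a solution, or it has one with $c>0$ once the limit $1$ at $+\infty$ is replaced by $b+\lceil q(\sigma)\rceil$.
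\item[(c)] If
\begin{equation}\label{large}
\frac2\pi\sqrt{\frac dm}+\frac1{2m}<1,
\end{equation}
then there is $\sigma^*=\sigma^*(m,d)<1$ such that, for $\sigma^*<\sigma<1$, problem \eqref{tw} has no solution, monotone or not, for any $c\in\R$.
\end{itemize}
\end{theo}

Part (a) replaces the condition $m<1/(8\pi+8d)$ of \cite{FGW} by one that does not degenerate in the continuum limit $d\to\infty$. Part (c) shows that the existence statement of \cite[Theorem 1.1]{FGW} is false for general masses, even if monotonicity is given up. For $d=1$, condition \eqref{large} holds for all $m\ge1.2$.

\subsection{Main results for a general nonlinearity}

Let $f:\R\to\R$ be locally Lipschitz continuous. We set
$$W(v)=-\int_0^vf,\qquad \sigma=\int_0^1f=-W(1),$$
which is consistent with \eqref{sine}.

\paragraph{Assumption (B): Bistability.} There is $b\in(0,1)$ such that $f(0)=f(b)=f(1)=0$, $f<0$ on $(0,b)$ and $f>0$ on $(b,1)$. Moreover $\sigma\ge0$.

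\medskip
The sign of $\sigma$ is only a normalization, since $(c,\phi(z),f(v))$ can be changed into $(-c,1-\phi(-z),-f(1-v))$. Heavy particles overshoot their final position, so the values of $f$ outside $[0,1]$ matter. We consider two cases.

\paragraph{Assumption (DW): Double well.} $f>0$ on $(-\infty,0)$, $f<0$ on $(1,+\infty)$, and $\liminf_{|v|\to\infty}|f(v)|>0$.

\paragraph{Assumption (P): Periodicity.} $f(v+1)=f(v)$ for all $v\in\R$.

\medskip
Our first main result has no condition on the mass, and no smoothness or non-degeneracy condition at the zeros of $f$.

\begin{theo}[Existence for every mass]\label{thE}
Let $m,d>0$ and assume (B). If there is no non-decreasing standing wave, then $\sigma>0$ and the following holds.
\begin{itemize}
\item[(a)] Under (DW), problem \eqref{tw} has a solution with $c>0$.
\item[(b)] Under (P), assume that $q:=W(b)/\sigma\ge1$. Then the equation in \eqref{tw} has a solution with
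$$c>0,\qquad\phi(-\infty)=0,\qquad\phi(+\infty)\in\{1,\,b+\lceil q\rceil\}.$$
If $q$ is an integer, or if $q\ge1+\frac m2\,{\rm Lip}(f)$, this solution satisfies $\phi(+\infty)=1$.
\end{itemize}
In particular, under (B) and (DW), a traveling wave exists for all $m,d>0$.
\end{theo}

For monotonicity and uniqueness, we use two more assumptions.

\paragraph{Assumption (M): Moderate mass.} The map $v\mapsto v+4mf(v)$ is non-decreasing on $[0,1]$.

\paragraph{Assumption (C): Inverse monotonicity.} $f$ is non-increasing on $[0,\delta_0]$ and on $[1-\delta_0,1]$ for some $\delta_0>0$.

\begin{theo}[Monotonicity and uniqueness]\label{thU}
Let $m,d>0$ and assume (B) and (M).
\begin{itemize}
\item[(a)] Problem \eqref{tw} has a non-decreasing solution.
\item[(b)] Under (C), all solutions with $0\le\phi\le1$ have the same velocity. If it is not zero, their profile is increasing and unique up to translation.
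\item[(c)] If (DW) holds and $v\mapsto v+4mf(v)$ is non-decreasing on $\R$, every solution satisfies $0\le\phi\le1$.
\end{itemize}
\end{theo}

Assumption (M) means that $4m\sup_{[0,1]}(-f')\le1$. The constant cannot be improved.

\begin{theo}[Optimality of (M)]\label{thO}
Let $m,K>0$ with $4mK>1$, and consider the functions $f$ satisfying (B), (C), (DW) and $f'\ge-K$ a.e. on $\R$.
\begin{itemize}
\item[(a)] For every $d>0$, there is such an $f$ for which \eqref{tw} has no non-decreasing solution.
\item[(b)] For every small $d>0$, there is such an $f$ for which \eqref{tw} has both an increasing standing wave and a solution with $c>0$.
\end{itemize}
\end{theo}

\begin{rem}\label{remFK}
The function \eqref{sine} satisfies (B), (C) and (P), with ${\rm Lip}(f)=2\pi$ and $W(b)=\sigma q(\sigma)$. Since $(\sigma q)'=-\frac1\pi\arccos\sigma\ge-\frac12$, we have $q(\sigma)\ge\frac1{\pi\sigma}-\frac12$. Hence parts (a) and (b) of Theorem \ref{thFK} follow from Theorems \ref{thU} and \ref{thE}.

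For fixed $f$ with $\sigma>0$, the waves of Theorem \ref{thE} do move when $d$ is large, whatever the mass. Indeed, multiplying the equation of a non-decreasing standing wave by $x_{i+1}-x_{i-1}$ gives $\sum_i(f(x_i)+f(x_{i+1}))(x_{i+1}-x_i)=0$. This is a Riemann sum for $2\sigma$, and its mesh tends to $0$ as $d\to\infty$ because $\Delta x=O(1/d)$.
\end{rem}

\begin{rem}
We only treat the harmonic interaction in \eqref{chain}, not the general monotone interactions of \cite{FGW}, and we make no claim on the monotonicity of the auxiliary unknown $\phi+2mc\phi'$ used there. For \eqref{sine} with $m>1/(8\pi)$, we do not determine the exact set of forces for which \eqref{tw} is solvable. In particular, we do not know whether the second alternative in Theorem \ref{thFK}(b) can be removed.
\end{rem}

\subsection{Organization of the paper}

Section \ref{s2} contains the dissipation estimates which replace the comparison principle. Section \ref{s3} proves Theorem \ref{thE} by Leray-Schauder degree. The use of the degree with a normalization that selects the velocity goes back to \cite{BNS}, and the use of the energy to control the splitting of fronts is standard in Morse-Floer theory (see \cite{BB} for first order nonlocal equations). We apply these tools to a problem in which the mass is switched off after a large time. Section \ref{s4} proves Theorem \ref{thU}. Section \ref{s5} proves Theorem \ref{thFK}(c) and Theorem \ref{thO}.

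\section{Preliminary results}\label{s2}

We denote by $\|\cdot\|$ the norm of $L^2(\R)$, and we call $D(u)=\|\dot u\|^2$ the dissipation of $u$. With $p(t)=u(t+\tau)-u(t)$, we have
\begin{equation}\label{flux}
\dot u\,\Delta_\tau u=\frac d{dt}\Big[\int_{t-\tau}^t\dot u(s+\tau)p(s)\,ds-\frac12p(t)^2\Big].
\end{equation}
Since $\|p\|\le\tau\|\dot u\|$, it follows that
\begin{equation}\label{orth}
\|\Delta_\tau u\|\le2\tau\|\dot u\|\quad\mbox{and}\quad\int_\R\dot u\,\Delta_\tau u=0\qquad\mbox{if }D(u)<\infty .
\end{equation}

Let $(c,\phi)$ solve \eqref{tw} with $c\ne0$. Since $\phi$ and $mc^2\phi''+c\phi'$ are bounded, so are $\phi'$ and $\phi''$, and $\phi'(\pm\infty)=0$. Multiplying by $\phi'$ and using \eqref{flux}, we get $c\int(\phi')^2=\sigma$. Thus $c>0$ under (B). We will work with
$$u(t)=\phi(ct),\qquad\tau=1/c,$$
for which $m\ddot u+\dot u=d\Delta_\tau u+f(u)$ and $D(u)=\sigma$.

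\subsection{Solutions with finite dissipation}

We need the more general equation
\begin{equation}\label{gen}
\mu\,{\bf 1}_{\{t<R\}}\,\ddot u+\dot u=d\Delta_\tau u+g(t,u),\qquad g(t,\cdot)=g^\pm\ \mbox{ for }\pm t>0,
\end{equation}
where $0\le\mu\le m$, $\tau\ge0$, $R\in\{1,2,\dots,+\infty\}$ and $g^\pm$ are continuous. By a {\em solution} of \eqref{gen} we always mean a function $u\in H^1_{loc}(\R)$ with $D(u)<\infty$ which satisfies \eqref{gen} in the sense of distributions on $\R\setminus\{R\}$. We call the equation {\em autonomous} if $R=+\infty$ and $g^-=g^+$.

A sequence of solutions with bounded dissipation is equicontinuous. If it is bounded at one point, a subsequence converges locally uniformly. When the parameters converge, the equation passes to the limit, and $D$ is lower semi-continuous. We use these facts, also for translates, without relabeling subsequences.

Fix $\rho\in C_c^\infty(0,1)$ with $\rho\ge0$ and $\int\rho=1$. For $I=(s,s+1)$, let $\langle y\rangle_I=\int y(t)\rho(t-s)\,dt$. If $R\notin I$, an integration by parts gives
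\begin{equation}\label{loc}
\big|\langle d\Delta_\tau u+g(t,u)\rangle_I\big|\le C_m\|\dot u\|_{L^2(I)},\qquad C_m=\|\rho\|+m\|\rho'\|.
\end{equation}

We say that a continuous function has {\em separated zeros} if the distances between its zeros are bounded below and, for every $\delta>0$, its modulus has a positive lower bound outside the $\delta$-neighborhood of its zeros. This holds for $f$ under (B) together with (DW) or (P).

\begin{lem}[Energy identity and limits]\label{lemE}
Let $u$ be a solution of \eqref{gen}.
\begin{itemize}
\item[(a)] If $u$ has finite limits $e^\pm$ at $\pm\infty$, then
\begin{equation}\label{en}
D(u)+\frac\mu2\,\dot u(R^-)^2=\int_{e^-}^{u(0)}g^-+\int_{u(0)}^{e^+}g^+,
\end{equation}
where the second term on the left is absent if $R=+\infty$.
\item[(b)] If $g^\pm$ have separated zeros, then the limits $e^\pm$ exist and $g^\pm(e^\pm)=0$. If moreover $\tau\le\tau_1$ and $D(u)\le E$, the oscillation of $u$ on $\R$ is bounded in terms of $m,d,\tau_1,E,g^\pm$ only.
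\end{itemize}
\end{lem}

\begin{proof}
For (a), we multiply \eqref{gen} by $\dot u$, integrate between points going to $\pm\infty$ along which $\dot u\to0$, and use \eqref{orth}.

For (b), let $I_j=(j,j+1)$ and $a_j=\|\dot u\|_{L^2(j-\tau_1,\,j+1+\tau_1)}$, so that $\sum_ja_j^2\le(2\tau_1+2)E$. On $I_j$, the oscillation of $u$ is at most $a_j$, and $|\Delta_\tau u|\le2\sqrt{\tau_1}\,a_j$. By \eqref{loc}, we get $\inf_{I_j}|g(t,u)|\le Ca_j$. Hence, given $\delta>0$, the set $u(I_j)$ is within $\delta$ of a zero of $g^\pm$, except for a number of indices bounded in terms of $\delta$ and the data. If $\delta$ is small, this zero is the same along any run of consecutive non-exceptional intervals lying on one side of $0$. On each exceptional interval, the oscillation is at most $\sqrt E$. Both assertions follow.
\end{proof}

In (b), only the values of $g^\pm$ on the closure of $\{u(t):\pm t\ge0\}$ matter. The next lemma controls the potential along a solution, and not only at its ends.

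\begin{lem}[Monotone envelopes]\label{lemV}
Let $u$ solve the autonomous equation \eqref{gen}, with finite limits $e^\pm$. Let $\Lambda$ be a Lipschitz constant of $g$ on the range of $u$, and let $\ell=\inf u$. Then, for each choice of sign,
$$\int_\ell^vg\ \le\ \frac{\sqrt{1+\mu^2\Lambda^2}\pm1}{2}\;D(u)\qquad\mbox{for all }v\in[\ell,e^\pm].$$
\end{lem}

\begin{proof}
The function $y=\dot u$ satisfies $\mu\ddot y+\dot y-d\Delta_\tau y=\frac d{dt}g(u)$. At frequency $\xi$, the symbol of the left-hand side has imaginary part $\xi$. Plancherel's theorem gives $\|\ddot u\|\le\Lambda\|\dot u\|$. Therefore $P=\mu\ddot u+\dot u$ satisfies $\int P\dot u=D(u)$ and $\|P\|^2\le(1+\mu^2\Lambda^2)D(u)$. For the positive and negative parts of $P\dot u$, we obtain
\begin{equation}\label{pm}
\int(P\dot u)_\pm=\frac12\Big(\int|P\dot u|\pm D(u)\Big)\le\frac{\sqrt{1+\mu^2\Lambda^2}\pm1}{2}\;D(u).
\end{equation}
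Set $V(t)=\min\big(v,\inf_{\pm(s-t)\ge0}u(s)\big)$. For the upper sign, $V$ is non-decreasing from $\ell$ to $v$. For the lower sign, it is non-increasing from $v$ to $\ell$. It is Lipschitz continuous, satisfies $V\le u$, and is locally constant on $\{V<u\}$. On $\{V=u\}$, we have $\Delta_\tau V\le\Delta_\tau u$ and $\dot V=\dot u$ a.e. Hence
$$\pm\dot V\,\big(d\Delta_\tau V+g(V)\big)\le\pm\dot VP\le(P\dot u)_\pm\quad\mbox{a.e. on }\R .$$
By \eqref{orth}, the integral of the left-hand side is $\int_\ell^vg$. We conclude by \eqref{pm}.
\end{proof}

\subsection{Standing waves and slow waves}

\begin{lem}[Absence of pinning is a quantitative property]\label{lemS}
Assume (B), and (DW) or (P). If there is no non-decreasing standing wave, then $\sigma>0$ and there is $\eta>0$ such that
\begin{equation}\label{star}
\sup_i\big(d\Delta x_i+f(x_i)\big)>2\eta\quad\mbox{for every sequence with }x_{-\infty}=0,\ x_{+\infty}=1 .
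\end{equation}
Property \eqref{star} also holds, for some $\eta>0$, when $f(v)=1-\cos(2\pi v)$.
\end{lem}

\begin{proof}
Let $\mathcal E(x)=\sum_i\big(\frac d2(x_{i+1}-x_i)^2+W(x_i)\big)$.

\step{Step 1: If $\sigma=0$, there is a non-decreasing standing wave.}
This is the classical construction of a minimizing heteroclinic (compare \cite{AL}). Here $W>0$ on $(0,1)$ and $W(0)=W(1)=0$. We minimize $\mathcal E$ among the sequences in $[0,1]$ with limits $0$ and $1$. A minimizing sequence can be chosen with constant tails. Sorting the finitely many remaining values does not increase $\mathcal E$, so its elements can be chosen non-decreasing, with $x_0\le b\le x_1$. A pointwise limit has finite energy, hence has limits $0$ and $1$, and is a minimizer by Fatou's lemma. It solves the equation where $0<x_i<1$. Where $x_i=0$, minimality gives $\Delta x_i\le0$, hence $\Delta x_i=0$. The case $x_i=1$ is similar.

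From now on $\sigma>0$, and we assume that \eqref{star} fails for every $\eta$.

\step{Step 2: A super-solution.}
Let $x^n$ have limits $0$ and $1$ and satisfy $d\Delta x^n+f(x^n)\le1/n$. The sequence $y_i^n=\inf_{j\ge i}x^n_j$ is an infimum of translates of $x^n$, so it satisfies the same inequality. It is non-decreasing, from some $\ell_n\le0$ to $1$, and $f(\ell_n)\le1/n$. Under (DW), this gives $\ell_n\to0$. Under (P), there are integers $k_n\ge0$ such that ${\rm dist}(\ell_n+k_n,[0,b])\to0$. In that case we replace $y^n$ by $\min(y^n+k_n,1)$, which preserves the inequality.

Fix $b'\in(b,1)$ and translate so that $y_0^n\le b'<y^n_1$. In the limit we obtain a non-decreasing sequence $y$ in $[0,1]$ with $d\Delta y+f(y)\le0$ and $y_0\le b'\le y_1$. Since $f(y_{+\infty})\le0$, we have $y_{+\infty}=1$. If $y\ge b$, then $y$ is concave and bounded on $\Z$, hence constant, which is false. Thus $y_{-\infty}<b$.

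For $f=1-\cos(2\pi\,\cdot)$, this step applies with $b=0$ and gives a contradiction. This proves the last assertion.

\step{Step 3: A sub-solution, and conclusion.}
Choose $b'\in(b,1)$ with $W(b')<0$. Let $z$ minimize $\mathcal E$ among the sequences in $[0,b']$ which vanish outside $\{1,\dots,N\}$. For large $N$ the minimum is negative, so $\max z>b$. We have $d\Delta z_i+f(z_i)\ge0$, by minimality where $z_i>0$ and trivially where $z_i=0$. The non-decreasing sequence $\bar z_i=\max_{j\le i}z_j$ satisfies the same inequality, and $\bar z\le y$ after a translation.

For small $\theta>0$, the map $x\mapsto x+\theta(d\Delta x+f(x))$ preserves the order of $[0,1]^\Z$ and commutes with translations. The iterates of $\bar z$ therefore increase to a non-decreasing stationary sequence $x$ with $\bar z\le x\le y$. Its limits are zeros of $f$ in $[0,b)$ and in $(b,1]$. So $x$ is a non-decreasing standing wave, a contradiction.
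\end{proof}

\begin{lem}[No slow waves]\label{lemT}
Assume \eqref{star} and let $E>0$. There is $\tau_1=\tau_1(m,d,\eta,E)$ with the following property. If $u$ solves \eqref{gen} with $u(-\infty)=0$, $u(+\infty)=1$, $D(u)\le E$ and $g(t,u(t))\ge f(u(t))-\eta$ for all $t\ne0$, then $\tau<\tau_1$.
\end{lem}

\begin{proof}
We may assume $\tau\ge1$. Let $R'=R$ if $R$ is finite and $R'=0$ otherwise. The intervals $R'+k+i\tau+(0,1)$, for $i\in\Z$ and $k=0,\dots,\lfloor\tau\rfloor-1$, are disjoint and do not contain $R$. So for some $k$, the intervals $J_i=R'+k+i\tau+(0,1)$ satisfy
$$\|\dot u\|_{L^2(J_i)}\le a:=\sqrt{E/\lfloor\tau\rfloor}\qquad\mbox{for all }i\in\Z .$$
By the mean value theorem, there is $x_i\in u(\overline{J_i})$ with $f(x_i)=\langle f(u)\rangle_{J_i}$. We have $|x_i-\langle u\rangle_{J_i}|\le a$, and the sequence $x$ has limits $0$ and $1$. By \eqref{loc},
$$d\Delta x_i+f(x_i)\le\eta+(C_m+4d)\,a\qquad\mbox{for all }i .$$
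This contradicts \eqref{star} if $\tau$ is large.
\end{proof}

\section{Construction of a traveling wave}\label{s3}

In this section we assume (B), and either (DW), or (P) with $W(b)\ge\sigma$. We also assume that there is no non-decreasing standing wave. Since such waves only involve $f_{|[0,1]}$, Lemma \ref{lemS} proves the assertion $\sigma>0$ of Theorem \ref{thE}. It also provides $\eta$ as in \eqref{star}.

\subsection{A family of approximate problems}

Let $\kappa$ be a Lipschitz constant of $f$ on $[0,1]$. We fix $0<\e<\min(b,1-b)$ with $\kappa\e\le\eta$. For every integer $n\ge1/\eta$, we choose a locally Lipschitz function $f_n$ and $\delta_n\in(0,\e)$ such that:
\begin{itemize}
\item $f_n$ has the same sign and the same zeros as $f$, and $|f_n-f|\le1/n$;
\item $f_n(v)=-\kappa v$ for $|v|\le\delta_n$, and $f_n(v)=\kappa(1-v)$ for $|v-1|\le\delta_n$;
\item $f_n$ and $f$ have the same integral on each of $(-\e,0)$, $(0,\e)$, $(1-\e,1)$, $(1,1+\e)$, and coincide elsewhere.
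\end{itemize}
It suffices to modify $f$ very close to $0$ and $1$, and to correct the integrals by small bumps. The potential $W_n=-\int_0^{\,\cdot}f_n$ equals $W$ at $\pm\e$ and at all zeros of $f$. Moreover
\begin{equation}\label{Wn}
W_n>0\ \mbox{ on }(-\infty,0),\qquad W_n\ge-\sigma\ \mbox{ on }(-\infty,1].
\end{equation}

For $-1\le\beta\le\kappa+2$, we define
$$g_\beta(v)=\max\big\{f_n(v),\,\min(v-\beta,\ \kappa(1-v))\big\}\quad\mbox{on }[0,1],$$
and we extend $g_\beta$ continuously to $\R$ with slope $-\kappa$. The function $\hat f=g_{\kappa+2}$ equals $f_n$ on $[-\delta_n,1+\delta_n]$. If $\beta<0$, then $g_\beta>0$ on $[0,1)$. If $\beta\ge0$, then $g_\beta$ vanishes at $0$ and at $b_\beta=\min(b,\beta)$, is negative on $(0,b_\beta)$ and is positive on $(b_\beta,1)$.

We take $R=n$ in \eqref{gen} and consider three compact families of parameters:
\begin{itemize}
\item[(H1)] $\mu\in[0,m]$ and $g^-=g^+=f_n$;
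\item[(H2)] $\mu=0$, $g^-=\hat f$ and $g^+=g_\beta$, with $-1\le\beta\le\kappa+2$;
\item[(H3)] $\mu=0$, and $(g^-,g^+)$ is a convex combination of $(\hat f,g_{-1})$ and $(-\kappa v,\ \kappa(1-v))$.
\end{itemize}
In all cases, $g^+$ has separated zeros, $0$ is the only zero of $g^-$ in $[-\e,\e]$, and
\begin{equation}\label{lin}
g^-(v)=-\kappa v,\qquad g^+(1+v)=-\kappa v\qquad\mbox{for }|v|\le\delta_n .
\end{equation}
A {\em connection} is a solution of one of these problems with $u(-\infty)=0$ and $u(+\infty)=1$. It is {\em normalized} if
$$\cN(u):=\sup_{t\le0}|u(t)|=\e .$$

\subsection{A priori estimates}

\begin{lem}[Connections without mass]\label{lem01}
If $\mu=0$, every connection satisfies $0\le u\le1$.
\end{lem}

\begin{proof}
In (H2), in (H3), and in (H1) under (DW), the functions $g^\pm$ are positive on $(-\infty,0)$ and negative on $(1,+\infty)$. It is then enough to consider the left derivative of $u$ at a global maximum larger than $1$, or at a negative global minimum.

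It remains to treat (H1) under (P). Then $D(u)=\sigma$. Lemma \ref{lemV} with the upper sign and $v=1$ gives $W_n(\inf u)\le0$. By \eqref{Wn}, $u\ge0$. Also $\tau>0$, since the equation $\dot u=f_n(u)$ has no connection.

For the upper bound we use a reflection. Let
$$y_i(t)=u(t+i\tau)-u(t+(1-i)\tau),\qquad S(t)=\sup_{i\le0}\,(y_i(t))_+ ,$$
and let $t_*$ be such that $u\le\delta_n$ on $(-\infty,t_*]$. Since $y_1=-y_0$, we have for $i\le0$ and a.e. $t$
$$\frac d{dt}(y_i)_+\le2dS+(a-2d)(y_i)_+ .$$
Here $a={\rm Lip}(f_n)$ for $t>t_*$. For $t\le t_*$ we can take $a=-\kappa$, because $y_i(t)>0$ then forces both values of $u$ in $y_i(t)$ to lie in $[0,\delta_n]$. Integrating from $-\infty$, we get
$$\sup_{t\le t_*}S\le\frac{2d}{2d+\kappa}\sup_{t\le t_*}S .$$
So $S=0$ for $t\le t_*$, and then on $\R$ by Gronwall's lemma. In particular $u(t)\le u(t+\tau)$ for all $t$, which gives $u\le1$.
\end{proof}

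\begin{lem}[Bounds on the velocity]\label{lemB}
There are $0<\tau_0<\tau_1$, independent of $n$, such that every connection satisfies $D(u)\le E:=\kappa+1$ and
$$\cN(u)\ge\e\ \Longrightarrow\ \tau>\tau_0,\qquad\qquad\cN(u)\le\e\ \Longrightarrow\ \tau<\tau_1 .$$
In (H1), we have $D(u)\le\sigma$.
\end{lem}

\begin{proof}
In (H1), \eqref{en} gives $D(u)\le\sigma\le\kappa$. In (H2) and (H3), we use \eqref{en}, Lemma \ref{lem01} and the bound $|g^\pm|\le\kappa+1$ on $[0,1]$.

Assume $\cN(u)\ge\e$, and let $t_0\le0$ be such that $|u(t_0)|=\e$. We multiply \eqref{gen} by $\dot u$ and integrate on $(-\infty,t_0)$. By \eqref{orth},
$$0<\min\Big(W(\e),W(-\e),\frac{\kappa\e^2}2\Big)\le-\int_0^{u(t_0)}g^-\le d\,\|\dot u\|\,\|\Delta_\tau u\|\le2d\tau E .$$
This gives $\tau_0$.

Assume $\cN(u)\le\e$. By Lemma \ref{lemT}, it suffices to check that $g(t,u)\ge f(u)-\eta$. This is clear in (H1). In (H2) and (H3), it holds for $t>0$ because $g_\beta\ge f_n$ and $\kappa(1-v)\ge f(v)$ on $[0,1]$. It holds for $t<0$ because $\hat f=f_n$ and $-\kappa v\ge-\eta\ge f(v)-\eta$ on $[0,\e]$.
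\end{proof}

The next proposition is the main step. It says that normalized connections cannot split into several fronts. We set $\chi(t)=\min(1,\max(t,0))$.

\begin{pro}[No splitting]\label{proS}
For each $n$, there is $T\ge\tau_1+1$ such that every normalized connection satisfies $|u(t)-\chi(t)|\le\delta_n/2$ for $|t|\ge T$.
\end{pro}

\begin{proof}
Let $\delta=\delta_n/2$. For every sequence of connections below, we may assume that $\tau$, $\mu$ and $g^\pm$ converge within one of the three families.

\step{Step 1: The left tail.}
Assume that $|u_k(t_k)|\ge\delta$ with $t_k\to-\infty$. Then $u_k(t_k+\cdot)$ converges to a non-zero solution of the autonomous equation with nonlinearity $g^-$, with values in $[-\e,\e]$. By Lemma \ref{lemE}, both its limits are $0$ and its dissipation vanishes. This is a contradiction.

\step{Step 2: Two limit solutions.}
Assume that the estimate fails for the right tail. Then there are normalized connections $u_k$ for which the last time $t_k$ with $|u_k(t_k)-1|=\delta$ tends to $+\infty$. Let
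$$u=\lim u_k,\qquad\tilde u=\lim u_k(t_k+\cdot).$$
By Step 1, $\cN(u)=\e$. Hence $u(-\infty)=0$ and $D(u)>0$. Since $R=n$ is fixed, $\tilde u$ solves the autonomous equation with nonlinearity $g^+$ and {\em without mass}. Moreover $|\tilde u-1|\le\delta$ on $[0,+\infty)$, with equality at $0$. Hence $\tilde u(+\infty)=1$ and $D(\tilde u)>0$. Finally,
\begin{equation}\label{split}
D(u)+D(\tilde u)\le\liminf D(u_k).
\end{equation}

\step{Step 3: Contradiction in (H1).}
Let $e=\tilde u(-\infty)$, which is a zero of $f$. By \eqref{en} and \eqref{split}, we have $0<D(\tilde u)=W(e)+\sigma<\sigma$. Thus $-\sigma<W(e)<0$. Under (DW) there is no such zero.

Under (P), we have $W(v+1)=W(v)-\sigma$, so $e=b+j$ with $j\in\Z$ and $j\sigma>W(b)\ge\sigma$. Hence $e>2$. We apply Lemma \ref{lemV} to $\tilde u$, with $\mu=0$, the lower sign and $v=2$. It gives $W_n(\inf\tilde u)\le W_n(2)=-2\sigma$. Since $\inf\tilde u\le1$, this contradicts \eqref{Wn}.

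\step{Step 4: Contradiction in (H2) and (H3).}
Let now $e=u(+\infty)$, which is a zero of $g^+$ in $[0,1]$. We have $u(0)\in[0,\e]$ and
$$0<D(u)=\int_0^{u(0)}g^-+\int_{u(0)}^eg^+ .$$
If $e\ne1$, we are in (H2) with $\beta\ge0$, and $e\in\{0,b_\beta\}$. For $e=0$, the right-hand side is $\int_0^{u(0)}(f_n-g_\beta)\le0$. For $e=b_\beta$, both integrals are non-positive, on whichever side of $b_\beta$ the value $u(0)$ lies. Therefore $e=1$. But then \eqref{en} shows that $D(u_k)\to D(u)$, which contradicts \eqref{split}.
\end{proof}

\subsection{Solution of the approximate problem}

For $P\in L^2(\R)$, let $A_\mu P$ be equal to $(1+\mu\partial_t)^{-1}P$ on $(-\infty,R)$ and to $P$ on $(R,+\infty)$. The operators $A_\mu$ are uniformly bounded on $L^2$ and satisfy
\begin{equation}\label{A}
\int_\R P\,A_\mu P\ge\|A_\mu P\|^2,\qquad\|A_\mu P-A_{\mu'}P\|\le|\mu-\mu'|\,\|\dot P\| .
\end{equation}
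Indeed, if $\mu\dot y+y=P$, then $\int_{-\infty}^RPy=\int_{-\infty}^Ry^2+\frac\mu2y(R)^2$. The second inequality, for $P\in H^1$, follows from Plancherel's theorem. By density, $A_\mu$ is strongly continuous on $L^2$ with respect to $\mu\in[0,m]$.

\begin{lem}[The linear operator]\label{lemL}
The operator $Lw=\dot w-A_\mu(d\Delta_\tau-\kappa)w$ is an isomorphism from $H^1(\R)$ onto $L^2(\R)$. Its inverse is norm continuous in $(\mu,\tau)\in[0,m]\times[\tau_0,\tau_1]$.
\end{lem}

\begin{proof}
By \eqref{A}, and since translations are norm continuous from $H^1$ to $L^2$, the operator $L$ is norm continuous in $(\mu,\tau)$. For $\mu=0$, it is an invertible Fourier multiplier. By the continuity method, it suffices to prove that $\|w\|_{H^1}\le C\|Lw\|$ uniformly in the parameters.

Let $P=(d\Delta_\tau-\kappa)w$. Then $\int P\dot w=0$, so \eqref{A} gives $\|A_\mu P\|^2\le\|P\|\,\|Lw\|\le C\|w\|\,\|Lw\|$. On the other hand,
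$$\|\dot w\|\le\|A_\mu P\|+\|Lw\|,\qquad\kappa\|w\|\le\|P\|\le\|A_\mu P\|+m(4d+\kappa)\|\dot w\| .$$
Thus $\|w\|_{H^1}\le C(\|w\|\,\|Lw\|)^{1/2}+C\|Lw\|$, which gives the estimate.
\end{proof}

\begin{pro}[Existence of approximate waves]\label{proD}
For each $n$, problem (H1) with $\mu=m$ has a normalized connection for some $\tau\in(\tau_0,\tau_1)$.
\end{pro}

\begin{proof}
\step{Step 1: A fixed point problem.}
We look for $u=\chi+w$ with $w\in H^1(\R)$, and we set
$$r=d\Delta_\tau\chi+g(t,\chi+w)+\kappa w,\qquad\Phi(w,\tau)=L^{-1}(A_\mu r-\dot\chi).$$
The equation $w=\Phi(w,\tau)$ means that $\dot u=A_\mu(d\Delta_\tau u+g(t,u))$, so it implies that $u$ is a connection. Since $\cN(u)=\cN(w)$, we look for a zero of
$$\Psi(w,\tau)=\big(w-\Phi(w,\tau),\ \cN(w)-\e\big)$$
in $\Omega=\mathcal O\times(\tau_0,\tau_1)$, where
$$\mathcal O=\Big\{w\in H^1(\R):\ \|w\|_{H^1}<M,\ \ \sup_{|t|\ge T}|w|<\delta_n\Big\}.$$
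If $|w|\le\delta_n$ for $|t|\ge T$, then by \eqref{lin} the function $r$ is supported in $[-T,T]$ and depends only on $w_{|[-T,T]}$. Hence $\Phi$ is continuous and compact on $\overline\Omega$, jointly with the parameters of (H1)--(H3).

Normalized connections are uniformly bounded, by Lemmas \ref{lemE}(b) and \ref{lemB} in (H1) and by Lemma \ref{lem01} otherwise. With Proposition \ref{proS}, this bounds $\|r\|$, hence $\|w\|_{H^1}$, at all zeros of $\Psi$. We choose $M$ larger than this bound. By Lemma \ref{lemB} and Proposition \ref{proS}, $\Psi$ has no zero on $\partial\Omega$. So the Leray-Schauder degree $\deg(\Psi,\Omega,0)$ is constant along each family.

\step{Step 2: The three degrees agree.}
The families (H2) and (H3) have a common member. Consider next (H1) with $\mu=0$ and (H2) with $\beta=\kappa+2$. The two maps $\Psi$ coincide on the open set where $-\delta_n<\inf u$ and $\sup u<1+\delta_n$. By Lemma \ref{lem01}, this set contains all their zeros. Their degrees are equal by excision.

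\step{Step 3: Computation of the degree.}
At the linear end of (H3), $\Phi(w,\tau)=w_\tau$ does not depend on $w$, and $\chi+w_\tau$ is a connection for every $\tau$. Lemma \ref{lemB} gives
$$\cN(w_{\tau_0})<\e<\cN(w_{\tau_1}).$$
A linear homotopy, which does not move the zeros, replaces $\cN(w)$ by $\cN(w_\tau)$ in $\Psi$. We then use the homotopy $(w-sw_\tau,\ \cN(w_\tau)-\e)$, $s\in[0,1]$. It has no zero on $\partial\Omega$, because $w_\tau\in\mathcal O$ whenever $\cN(w_\tau)=\e$, and $\mathcal O$ is convex and contains $0$. At $s=0$, the product formula gives the degree $1$. So the degree is $1$ for (H1) with $\mu=m$.
\end{proof}

\subsection{Proof of Theorem \ref{thE}}

\begin{proof}[Proof of Theorem \ref{thE}]
\step{Step 1: Passing to the limit $n\to\infty$.}
Let $u_n$ be given by Proposition \ref{proD}, and let $s_n\le0$ be such that $|u_n(s_n)|=\e$. Then $u_n(s_n+\cdot)$ converges to a solution $u$ of
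$$m\ddot u+\dot u=d\Delta_\tau u+f(u)\quad\mbox{on }\R,\qquad\tau\in[\tau_0,\tau_1],$$
with $D(u)\le\sigma$ and $\cN(u)=|u(0)|=\e$. This solution is classical. By Lemma \ref{lemE}, $u(-\infty)=0$, and $e=u(+\infty)$ is a zero of $f$ with
\begin{equation}\label{fin}
0<D(u)=-W(e)\le\sigma .
\end{equation}
We set $c=1/\tau$ and $\phi(z)=u(\tau z)$. Under (DW), \eqref{fin} forces $e=1$. This proves (a).

\step{Step 2: The possible limits under (P).}
Assume that $e\ne1$. By \eqref{fin}, $e=b+k$ for an integer $k$ with $q<k\le q+1$. We claim that $D(u)<\sigma$.

Let $t_n$ be the last time at which $|u_n-1|=\e$. Since $|e-1|>\e$, we have $t_n-s_n\to+\infty$. If $D(u)=\sigma$, then $\dot u_n(t_n+\cdot)\to0$ in $L^2_{loc}$, so $u_n(t_n+\cdot)$ converges to one of the constants $1\pm\e$. We apply \eqref{loc} on one of the intervals $(t_n-1,t_n)$, $(t_n,t_n+1)$ which does not contain $n$. In the limit, this constant is a zero of $f$, which is false. This proves the claim.

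Hence $q<k<q+1$. So $q$ is not an integer, and $k=\lceil q\rceil$.

\step{Step 3: Small forces.}
Still assuming $e\ne1$, we apply Lemma \ref{lemV} with the upper sign and $v=k$. Since $\inf u\le0$, we have $W(\inf u)\ge0$. With $\Lambda={\rm Lip}(f)$, we obtain
$$q\sigma<k\sigma\le W(\inf u)-W(k)\le\frac{\sqrt{1+m^2\Lambda^2}+1}2\,D(u)\le\Big(1+\frac{m\Lambda}2\Big)\sigma .$$
Thus $q<1+m\Lambda/2$. This proves (b).
\end{proof}

\section{Uniqueness of the velocity and of the profile}\label{s4}

In this section, we set $K=\frac1{4m}$ and $h(v)=v+f(v)/K$. We write \eqref{tw} as a fixed point equation for an order preserving operator. Comparison through the Green function of the chain was used by Carpio \cite{Ca} for strong damping and piecewise linear forces; the splitting of a smooth force into a linear and a monotone part is also suggested there. For the telegraph equation, an analogous maximum principle is due to Ortega and Robles-P\'erez \cite{OR}. We need positivity at critical damping and for every coupling. It follows from the classical inequality for Bessel functions (see \cite{Co,Ga})
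\begin{equation}\label{bessel}
\int_0^xJ_\alpha(s)\,ds>0\qquad\mbox{for all }x>0,\ \alpha>-1 .
\end{equation}

\subsection{A positive integral operator}

For $j\in\Z$ and $s>0$, we define
$$G_j(s)=\frac Km\,e^{-s/2m}\int_0^sJ_{2|j|}\big(2r\sqrt{d/m}\big)\,dr,\qquad
\T_c\phi(z)=\sum_{j\in\Z}\int_0^\infty G_j(s)\,h\big(\phi(z-j-cs)\big)\,ds .$$

\begin{lem}[Integral form of the equation]\label{lemG}
Let $c\ge0$. We have $G_j>0$, and $\T_c\phi=\nu_c*h(\phi)$ for a probability measure $\nu_c$. If $c>0$, this measure has a positive density on $\R$. Every solution $(c,\phi)$ of \eqref{tw} satisfies $\phi=\T_c\phi$.
\end{lem}

\begin{proof}
The positivity of $G_j$, and hence of the density, follows from \eqref{bessel}. By the Jacobi-Anger formula, $\sum_jJ_{2|j|}(x)e^{-ij\xi}=\cos(x\sin\frac\xi2)$. With $\omega=2\sqrt{d/m}\,\sin\frac\xi2$, this gives
$$\sum_jG_j(s)e^{-ij\xi}=\frac Km\,e^{-s/2m}\,\frac{\sin(\omega s)}\omega .$$
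For $\xi=0$, we find that $\nu_c$ has mass $4mK=1$. In general,
$$\hat\nu_c(\xi)=\frac{K}{m\big((\frac1{2m}+ic\xi)^2+\omega^2\big)}=\frac K{K+ic\xi-mc^2\xi^2+4d\sin^2\frac\xi2}.$$
Therefore $\nu_c*(mc^2\psi''+c\psi'-d\Delta_1\psi+K\psi)=K\psi$ for compactly supported $\psi\in C^2$. By truncation and dominated convergence, this extends to $\psi\in C^2$ with $\psi,\psi',\psi''$ bounded. If $c=0$, it holds in the same way for bounded sequences. We apply it to $\psi=\phi$.
\end{proof}

We can now use the sliding method of \cite{BN}.

\begin{lem}[Sliding]\label{lemSl}
Assume (B), (M) and (C), and let $c>0$. Let $\phi,\psi:\R\to[0,1]$ have limits $0$ at $-\infty$ and $1$ at $+\infty$. Assume that $\phi$ is continuous with $\phi=\T_c\phi$, and that $\psi$ is lower semi-continuous with $\psi\ge\T_c\psi$. Let $\phi_a=\phi(\cdot-a)$.
\begin{itemize}
\item[(a)] There is $a^*\in\R$ such that $\phi_a\le\psi$ for all $a\ge a^*$, and $\phi_{a^*}=\psi$ at some point.
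\item[(b)] If $\phi_a\le\psi$ with equality at some point, then $\T_c\psi=\phi_a$ on $\R$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Z_a=\{\phi_a\ge\delta_0\}\cap\{\psi\le1-\delta_0\}$. We claim that $\phi_a\le\psi$ on $Z_a$ implies $\phi_a\le\psi$ on $\R$. Indeed, wherever $\phi_a>\psi$, both values then lie in $[0,\delta_0]$ or both lie in $[1-\delta_0,1]$. By (M) and (C), $h(\phi_a)-h(\psi)\le(\phi_a-\psi)_+$ on $\R$. Thus
$$\phi_a-\psi\le\nu_c*(\phi_a-\psi)_+ .$$
The function $\phi_a-\psi$ is upper semi-continuous and tends to $0$ at $\pm\infty$. If its supremum were positive, it would be attained, and this inequality would fail there because $\nu_c$ has a positive density. This proves the claim.

For large $a$, the set $Z_a$ is empty, so $\phi_a\le\psi$. This inequality fails for very negative $a$. Let $a^*$ be the least number such that it holds for all $a\ge a^*$. For $a$ near $a^*$, the sets $Z_a$ stay in a fixed compact set. If $\phi_{a^*}<\psi$ everywhere, then $\phi_a\le\psi$ on this compact set for $a$ close to $a^*$, hence on $\R$. This contradicts the definition of $a^*$ and proves (a).

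For (b), at a contact point we have $0\ge\nu_c*(h(\psi)-h(\phi_a))$, and the integrand is non-negative. So $h(\psi)=h(\phi_a)$ a.e., and $\T_c\psi=\T_c\phi_a=\phi_a$.
\end{proof}

\subsection{Proof of Theorem \ref{thU}}

\begin{proof}[Proof of Theorem \ref{thU}]
Recall that all velocities are non-negative.

\step{Step 1: Proof of (c).}
By Lemma \ref{lemG}, $\sup\phi\le h(\sup\phi)$, that is $f(\sup\phi)\ge0$. So $\sup\phi\le1$ by (DW). In the same way, $\inf\phi\ge0$.

\step{Step 2: The profile.}
Assume (C), and let $(c,\phi)$ be a solution with $c>0$ and $0\le\phi\le1$. By Lemma \ref{lemSl}, every other such profile with velocity $c$ is a translate of $\phi$. Taking $\psi=\phi$, we get $\phi_{a^*}=\phi$, so $a^*=0$ because of the limits at infinity. Thus $\phi_a\le\phi$ for $a>0$. By Lemma \ref{lemSl}(b) there is no contact point, so $\phi$ is increasing.

\step{Step 3: The velocity.}
Let $(c',\tilde\phi)$ be another solution with values in $[0,1]$, and assume that $0\le c'<c$. If $c'>0$, we set $\psi=\tilde\phi$. If $c'=0$, we set $\psi(z)=\inf_{j\ge\lceil z\rceil}\tilde\phi(j)$, which is an infimum of translates of $\tilde\phi$. In both cases $\psi$ is non-decreasing and lower semi-continuous, has limits $0$ and $1$, and satisfies $\psi\ge\T_{c'}\psi$. Moreover,
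$$(\T_{c'}\psi-\T_c\psi)(z)=\sum_j\int_0^\infty G_j(s)\big[h(\psi(z-j-c's))-h(\psi(z-j-cs))\big]\,ds>0,$$
because the bracket is non-negative, and is close to $1$ for large $s$ and suitable $j$. Hence $\psi>\T_c\psi$ everywhere. But Lemma \ref{lemSl} gives a point where $\psi=\phi_{a^*}=\T_c\psi$. This contradiction proves (b).

\step{Step 4: Proof of (a).}
We may redefine $f$ outside $[0,1]$ as a continuous function of slope $-K$, so that (c) applies. Assume that there is no non-decreasing standing wave. Then $\sigma>0$ and \eqref{star} holds.

Let $f^k$ be obtained by replacing $f$ by its chords on $[0,\frac1k]$ and $[1-\frac1k,1]$. For large $k$, it satisfies (B), (C), (DW) and (M), and by \eqref{star} it has no standing wave. By Theorem \ref{thE} and Steps 1 and 2, it has an increasing wave with positive velocity. We write this wave as $(\tau^k,u^k)$, with $u^k(0)=b/2$. By Lemma \ref{lemT}, $\tau^k$ is bounded.

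In the limit we obtain a non-decreasing solution $u$ of $m\ddot u+\dot u=d\Delta_\tau u+f(u)$, with values in $[0,1]$ and $u(0)=b/2$. Lemma \ref{lemE} gives $u(-\infty)=0$ and $W(u(+\infty))<0$, so $u(+\infty)=1$. Finally, $W(b/2)\le2d\tau D(u)$ as in the proof of Lemma \ref{lemB}, so $\tau>0$.
\end{proof}

\section{Nonexistence and nonuniqueness}\label{s5}

\subsection{Nonexistence near the critical force}

The idea is that a wave must dissipate the energy $\sigma$, while at the critical force the total impulse exerted by the potential is too small to give a heavy particle the required speed.

\begin{proof}[Proof of Theorem \ref{thFK}(c)]
Assume \eqref{large}, and assume that \eqref{tw} has a solution for a sequence of forces tending to $1$. The nonlinearities converge uniformly to $f_*(v)=1-\cos(2\pi v)\ge0$.

\step{Step 1: A limit wave.}
By Lemma \ref{lemS}, $f_*$ satisfies \eqref{star}. Hence the velocities are eventually non-zero, and the corresponding values of $\tau$ are bounded by Lemma \ref{lemT}. We translate the waves so that they equal $1/2$ at $t=0$. In the limit, we get $\tau\ge0$ and a solution of
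\begin{equation}\label{crit}
m\ddot u+\dot u=d\Delta_\tau u+f_*(u),\qquad D(u)\le1,\qquad u(0)=\tfrac12 .
\end{equation}
It is not constant, since $f_*(1/2)\ne0$. By Lemma \ref{lemE}, its limits $e^\pm$ are integers and $D(u)=e^+-e^-$. Hence $D(u)=e^+-e^-=1$.

We integrate \eqref{crit} between points going to $\pm\infty$ along which $\dot u\to0$. The integral of $\Delta_\tau u$ tends to $0$, because $u$ has finite limits. So the non-negative function $F=f_*(u)$ has integral $1$, and $|\hat F|\le1$ on $\R$.

\step{Step 2: Getting a contradiction.}
Let $y=\dot u\in L^2$. Taking the Fourier transform of \eqref{crit}, we get
$$(1+i\Theta(\xi))\,\hat y(\xi)=\hat F(\xi),\qquad\Theta(\xi)=m\xi-\frac{4d\sin^2(\tau\xi/2)}\xi .$$
Let $\xi_0=2\sqrt{d/m}$. The function $\Theta$ is odd, and for $\xi\ge\xi_0$ we have $\Theta(\xi)\ge m(\xi^2-\xi_0^2)/\xi\ge m(\xi-\xi_0)$. Therefore
$$1=D(u)\le\frac1{2\pi}\int_\R\frac{d\xi}{1+\Theta(\xi)^2}\le\frac1\pi\Big(\xi_0+\frac\pi{2m}\Big)=\frac2\pi\sqrt{\frac dm}+\frac1{2m}.$$
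This contradicts \eqref{large}.
\end{proof}

With Remark \ref{remFK}, the proof of Theorem \ref{thFK} is complete.

\subsection{Optimality of the bound on the mass}

Let now $4mK>1$ and $\omega=\sqrt{4mK-1}/(2m)$. Both examples have the form $f(v)=K(h(v)-v)$, where $h$ is Lipschitz continuous and non-decreasing from $0$ to $1$. They are continuous versions of the piecewise linear force of \cite{AC,CB}, for which the coexistence of pinned and moving fronts at weak damping is described in \cite{CB,Ca}.

\begin{proof}[Proof of Theorem \ref{thO}(a)]
Let $h=0$ on $(-\infty,a/2]$ and $h=1$ on $[a,+\infty)$, with $h$ affine in between. For small $a>0$, $f$ belongs to the required class.

Let $x$ be a non-decreasing standing wave, and let $i$ be the last index with $x_i<a$. The equations at $i$ and $i+1$ give $d\,x_{i+1}\le(K+2d)a$ and $(K+2d)x_{i+1}\ge K$. This is impossible for small $a$.

Assume now that non-decreasing waves with $c>0$ exist for a sequence $a\to0$. We write them as $(\tau,u)$, with $u(0)=a$. Then
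\begin{equation}\label{ineq}
m\ddot u+\dot u+(K+2d)u\ge d\,u(t+\tau)+K\,{\bf 1}_{\{t>0\}} .
\end{equation}
We claim that $\tau\to0$. Otherwise $\tau\ge2s$ along a subsequence, for some fixed $s>0$. Testing \eqref{ineq} with a fixed non-negative function supported in $(-s,0)$, we get $u(s)\le Ca$. Testing with one supported in $(0,s)$, we get $K\le Cu(s)$. These two bounds are incompatible, which proves the claim.

For $t>0$, the function $y=1-u$ solves $m\ddot y+\dot y+Ky=-d\Delta_\tau u$. Since $u$ is monotone, $\int|\Delta_\tau u|\le2\tau$. By variation of constants, and whatever the value of $\dot y(0)$,
$$y(\pi/\omega)=-e^{-\pi/(2m\omega)}(1-a)+O(\tau).$$
This is negative for small $a$, which contradicts $u\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thO}(b)]
\step{Step 1: A linear problem.}
Let $H={\bf 1}_{\{t>0\}}$ and
$$\gamma(t)=\frac K{m\omega}\,e^{-t/2m}\sin(\omega t)\,H(t),\qquad S_1=\gamma*H,\qquad S_2=\gamma*S_1 .$$
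Then $m\ddot\gamma+\dot\gamma+K\gamma$ is $K$ times the Dirac mass. The functions $S_1$ and $S_2$ vanish for $t\le0$ and tend to $1$ at $+\infty$. For $t>0$, we have
$$S_1(t)=1-e^{-t/2m}\Big(\cos\omega t+\frac{\sin\omega t}{2m\omega}\Big)>0 .$$
On $(0,+\infty)$, the function $S_2-1$ has the form $e^{-t/2m}(p_1\cos\omega t+p_2\sin\omega t)$, with $p_1,p_2$ affine and not both zero. So $\sup S_2>1$. We choose a regular value of $S_2$ in $(1,\sup S_2)$, and let $\tau$ be the first time at which it is reached. Then
$$S_2(\tau)>1,\qquad\dot S_2(\tau)>0,\qquad S_2<S_2(\tau)\ \mbox{ on }(-\infty,\tau).$$

For small $d$, the series $u=\sum_{j\ge0}(\frac dK\gamma*\Delta_\tau)^jS_1$ converges uniformly together with its derivative. Its sum has limits $0$ and $1$, solves $m\ddot u+\dot u+Ku=d\Delta_\tau u+KH$, and satisfies
$$u=S_1+\frac dK\Delta_\tau S_2+O(d^2)\quad\mbox{in }W^{1,\infty}(\R).$$
For $t\le0$ we have $\Delta_\tau S_2(t)=S_2(t+\tau)$. We can therefore fix $t_0\in(0,\pi/\omega)$ such that $\Delta_\tau\dot S_2>0$ on $[-t_0,t_0]$. For small $d$, we obtain $u(0)=\frac dKS_2(\tau)+O(d^2)\in(0,\frac12)$ and
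\begin{equation}\label{cross}
\dot u>0\ \mbox{ on }[-t_0,t_0],\qquad\sup_{t\le-t_0}u<u(0)<\inf_{t\ge t_0}u .
\end{equation}

\step{Step 2: The moving wave.}
Fix such a $d$, and let $u_\theta(t)=\frac1\theta\int_0^\theta u(t-s)\,ds$. This function solves the same linear equation, with $H(t)$ replaced by $\chi(t/\theta)$. As $\theta\to0$, it tends to $u$ in $W^{1,\infty}(\R)$. So for small $\theta$ it satisfies \eqref{cross}, and also $u_\theta(\theta)<\min(\frac12,\inf_{t\ge t_0}u_\theta)$. We define
$$h=0\ \mbox{ on }(-\infty,u_\theta(0)],\qquad h(u_\theta(t))=t/\theta\ \mbox{ for }t\in[0,\theta],\qquad h=1\ \mbox{ on }[u_\theta(\theta),+\infty).$$
Then $h(u_\theta(t))=\chi(t/\theta)$ on $\R$. Hence $u_\theta$ gives a solution of \eqref{tw} with $c=1/\tau>0$, and in particular $\sigma>0$. For small $\theta$, the function $t/\theta-u_\theta(t)$ is increasing on $[0,\theta]$. So $f$ has exactly one zero in $(0,1)$, and belongs to the required class.

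\step{Step 3: The standing wave.}
Let $\lambda\in(0,1)$ solve $d(\lambda+\lambda^{-1}-2)=K$, and set
$$x_i=\frac{\lambda^{1-i}}{1+\lambda}\ \mbox{ for }i\le0,\qquad x_i=1-x_{1-i}\ \mbox{ for }i\ge1 .$$
This sequence increases from $0$ to $1$. It satisfies $d\Delta x_i=Kx_i$ for $i\le0$ and $d\Delta x_i=K(x_i-1)$ for $i\ge1$. We have $x_1>\frac12$ and $x_0=\frac dK+O(d^2)$. Since $S_2(\tau)>1$, we get $x_0<u_\theta(0)$ if $d$, and then $\theta$, are small enough. Thus $h(x_i)=0$ for $i\le0$ and $h(x_i)=1$ for $i\ge1$, so $x$ is a standing wave for the same $f$.
\end{proof}

\end{document}
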